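\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{A Gale-Shapley type theorem for $k$-tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that each vertex of a hypergraph ranks the edges containing it. A set of edges is stable if every edge has a vertex that lies in a member of the set which it likes at least as much. Berger and Holzman proved that a $3$-uniform hypergraph on $n$ vertices has a stable set of size at most $n/2$. Their argument passes through the set cover problem, and for edges of size $k$ it necessarily loses a factor of about $\ln k$. We show that this loss can be avoided. Every hypergraph has a random stable set in which each vertex lies, in expectation, in fewer than $4.911$ edges. In the $k$-uniform case this gives a stable set of size at most $4.911\,n/k$, which is best possible up to the constant. The expectation cannot be dropped: we construct $k$-uniform hypergraphs in which every stable set has a vertex of degree $\Omega(\ln k/\ln\ln k)$, and we show that degree $O(\ln k)$ is always attainable. The same two bounds hold for the increase in unit capacities needed to guarantee a stable matching. Finally, we show that the extremal problem for stable sets is exactly the problem of undominated committees in elections.
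\end{abstract}

\section{Introduction}
Throughout, a \emph{hypergraph} $H=(V,E)$ is finite, its edges are non-empty, and each vertex lies in some edge. Distinct edges may have the same set of vertices; if this does not happen we call $H$ \emph{simple}. The \emph{rank} of $H$ is the largest size of an edge, and $H$ is $k$-\emph{uniform} if all its edges have size $k$. For $S \subseteq E$, the number of edges of $S$ that contain a vertex $v$ is denoted by $\deg_S(v)$. A \emph{fractional matching} is a function $f: E \to \mathbb{R}_+$ with $\sum_{e \ni v} f(e) \le 1$ for all $v \in V$. The largest possible value of $\sum_{e \in E} f(e)$ is denoted by $\nu^*(H)$.

A \emph{preference system} on $H$ assigns to each vertex $v$ a linear order $\succeq_v$ on the edges that contain it. A set $S \subseteq E$ \emph{dominates} an edge $e$ if there are $v \in e$ and $e' \in S$ with $v \in e'$ and $e' \succeq_v e$. In particular, $S$ dominates its own members. Following Berger and Holzman~\cite{BH}, we call $S$ \emph{stable} if it dominates all the edges. We write $\gamma(H)$ for the smallest size of a stable set, suppressing the preference system in the notation.

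The theorem of Gale and Shapley~\cite{GS} says that a bipartite graph has a stable set in which all degrees are at most $1$. This fails for other graphs and for larger edges, and one would like to know how close to a matching a stable set can be made. For triples, the following sharp answer in terms of size was obtained recently.
\begin{theorem}[{\cite{BH}}] \label{thm:BH}
Let $H$ be a simple $3$-uniform hypergraph on $n$ vertices, with any preference system. Then $\gamma(H) \le \frac{n}{2}$.
\end{theorem}
The proof starts from a stable fractional matching and covers the vertices that it saturates. For this step, Berger and Holzman determined the integrality gap of the $3$-set cover problem. In the $k$-uniform case the same plan, with the bound of Lov\'asz~\cite{Lo} on the integrality gap, gives a stable set of size at most $\frac{n}{k}\sum_{i=1}^k \frac1i$. No covering theorem can do much better: de~A.~Moreira and Kohayakawa~\cite{dK} showed that a $k$-uniform regular hypergraph may need $(1-o(1))\frac{n}{k}\ln k$ edges to cover its vertices. This leaves the question of whether the logarithm belongs to the stability problem or only to the method. Our first result shows that it belongs to the method. Put
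\[ c_0 = \min_{t>0} \frac{t}{(1-e^{-t/2})^2}. \]
The choice $t=5/2$ shows that $c_0<4.911$.
\begin{theorem} \label{thm:main}
Let $H$ be a hypergraph with a preference system. There is a probability distribution on its stable sets $S$ such that
\[ \mathbb{E}[\deg_S(v)] \le c_0 \quad \textrm{for every vertex } v. \]
\end{theorem}
No assumption is made here on the sizes of the edges. The theorem says that $e \mapsto \Pr[e \in S]/c_0$ is a fractional matching, so that $\mathbb{E}|S| \le c_0\nu^*(H)$. This gives the following.
\begin{corollary} \label{cor:size}
For any hypergraph $H$ and preference system, $\gamma(H) \le c_0\nu^*(H)$. In particular, if $H$ is $k$-uniform and has $n$ vertices, then $\gamma(H) \le c_0 \frac{n}{k}$.
\end{corollary}
The constant cannot be replaced by anything less than $2$. This is shown by the following example, whose case $k=3$ appears in~\cite{BH}.
\begin{example} \label{ex:cyc}
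Let $V=\mathbb{Z}_{k+1}$, with edges $e_i=V\setminus\{i\}$, and let the preferences of $v$ be $e_{v+1} \succeq_v e_{v+2} \succeq_v \cdots \succeq_v e_{v+k}$. All the vertices common to $e_{i-1}$ and $e_i$ prefer $e_{i-1}$, so $\{e_i\}$ is not stable. Taking disjoint copies, we get $k$-uniform hypergraphs with $\gamma(H) \ge \frac{2n}{k+1}$.
\end{example}
Theorem~\ref{thm:main} controls each degree on average. To come closer to a matching, one would like to bound all the degrees at once. Let $d(k)$ be the least integer such that every hypergraph of rank at most $k$, with any preference system, has a stable set of maximum degree at most $d(k)$. Our second result shows that $d(k)$ is unbounded, and determines it up to a factor of order $\ln\ln k$.
\begin{theorem} \label{thm:deg}
For $k \ge 2$,
\[ \Bigl(\frac13-o(1)\Bigr)\frac{\ln k}{\ln\ln k} \le d(k) \le 20\ln k+30, \]
where $o(1)$ tends to $0$ as $k \to \infty$. The lower bound is attained by simple $k$-uniform hypergraphs.
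\end{theorem}
The proof also applies to the usual notion of stability under capacities. Given positive integers $q(v)$, $v \in V$, a set $S \subseteq E$ is a \emph{stable $q$-matching} if $\deg_S \le q$ and every $e \notin S$ has a vertex $v$ that has $\deg_S(v)=q(v)$ and prefers each of its edges in $S$ to $e$. Nguyen and Vohra~\cite{NV} proposed to restore the existence of stable matchings by changing the capacities slightly. Cs\'aji~\cite{Cs} proved that in a hypergraph of rank $k$, with arbitrary capacities, changes of at most $k-1$ suffice. When the capacities start at $1$ and may only be raised, the right order is nearly logarithmic.
\begin{corollary} \label{cor:cap}
Every hypergraph of rank $k \ge 2$, with any preference system, has a stable $q$-matching for some $q$ with $1 \le q \le 20\ln k+30$. There are $k$-uniform hypergraphs and preference systems in which a stable $q$-matching with $q \ge 1$ exists only if $\max_v q(v) \ge (\frac13-o(1))\frac{\ln k}{\ln\ln k}$.
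\end{corollary}

The work closest to Theorem~\ref{thm:main} comes from the theory of elections. There one looks for a small committee such that no large group of voters agrees on a candidate whom they prefer to all its members~\cite{ELS}. We show in Section~5 that this is the same extremal problem as bounding $\gamma(H)$ for uniform $H$. Through this correspondence, the second part of Corollary~\ref{cor:size} can be deduced with the constants $16$, $9.83$ and $5.03$ from Jiang, Munagala and Wang~\cite{JMW}, Charikar et al.~\cite{CLRVW}, and Nguyen and Song~\cite{NS}, respectively. Colinot and Newman~\cite{CN} made a related passage from elections to domination in digraphs. Our proof follows the scheme of~\cite{JMW}, who also allow candidates to have costs: round a fractional solution, then repeat on the voters who remain unsatisfied. The use of thresholds in each round is as in~\cite{NS, SNL}, and we claim no priority for the value $c_0$ in the setting of elections. What we add on this side is the connection with hypergraph stability, the bound at each vertex, and a short derivation from the theorem of Aharoni and Fleiner. We know of no counterpart of Theorem~\ref{thm:deg} in that literature.

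Our results fall short of a sharp analog of Theorem~\ref{thm:BH}. We do not determine the best constant in Theorem~\ref{thm:main} or the exact order of $d(k)$. Nor do we improve the bounds on the integrality gap of $k$-set cover; the proof of Theorem~\ref{thm:main} bypasses that problem.

Section~2 collects the tools. Theorem~\ref{thm:main} is proved in Section~3, and Theorem~\ref{thm:deg} and its corollary in Section~4. Section~5 contains the applications to elections and to digraphs.

\section{Preliminaries}
We first recall the known results that we need, and then construct the digraphs on which the lower bound in Theorem~\ref{thm:deg} is built.

\subsection{Stable fractional matchings}
A fractional matching $f$ \emph{saturates} a vertex $v$ if $\sum_{e \ni v} f(e)=1$. It \emph{dominates} an edge $e$ at $v \in e$ if it saturates $v$ and $e' \succeq_v e$ for all $e' \ni v$ with $f(e')>0$. It is \emph{stable} if it dominates each edge at one of its vertices. Aharoni and Fleiner deduced the following from Scarf's lemma.
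\begin{theorem}[{\cite{AF}}] \label{thm:AF}
Every hypergraph with a preference system has a stable fractional matching.
\end{theorem}
We will apply this to hypergraphs that are not simple. That case reduces to the simple one by adding a new vertex to each edge. Indeed, an edge dominated at its new vertex has weight $1$, and is then dominated at its original vertices too.

\subsection{Two rounding tools}
The first is the theorem of Beck and Fiala, in the form that applies to a fractional starting point.
\begin{theorem}[{\cite{BF}}] \label{thm:BF}
Let $H=(V,E)$ have rank at most $k$, and let $y: E \to \mathbb{R}_+$. There is a function $z$ on $E$, with $z(e) \in \{\lfloor y(e)\rfloor, \lceil y(e)\rceil\}$ for each $e$, such that
\[ \Bigl|\sum_{e \ni v} z(e)-\sum_{e \ni v} y(e)\Bigr| \le k \quad \textrm{for all } v \in V. \]
\end{theorem}
The second is the Lov\'asz local lemma.
\begin{theorem}[{\cite{EL}, see~\cite{AS}}] \label{thm:LLL}
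Consider finitely many events, each of probability at most $p$, and each mutually independent of all but at most $D$ of the others. If $ep(D+1) \le 1$, then with positive probability none of them occurs.
\end{theorem}

\subsection{Digraphs without short cycles}
Anbalagan et al.~\cite{AHL} proved, using additive number theory, that there are digraphs with no short directed cycles in which every small set of vertices has a common in-neighbor. We need a bound on the size of such a digraph, so we give a direct construction in the spirit of shift graphs.
\begin{lemma} \label{lem:dig}
For every $m \ge 2$ there is a digraph $\Gamma$ on $N$ vertices, where $\ln N \le 2(m+1)\,m^{m+1}$, such that:
\begin{itemize}
\item[(a)] $\Gamma$ has no directed cycle of length at most $m+1$ (in particular, no loop).
\item[(b)] For any vertices $y^1,\ldots,y^m$, not necessarily distinct, there is a vertex $x$ with $x \to y^j$ for all $j$.
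\end{itemize}
\end{lemma}
\begin{proof}
Let $Q$ be a set of size $1+m+\cdots+m^{m+1} \le 2m^{m+1}$. The vertices of $\Gamma$ are the sequences $x=(x_0,x_1,\ldots,x_{m+1})$ of subsets of $Q$ that satisfy
\[ |x_0|=1, \qquad |x_i| \le m^i \textrm{ and } x_0 \cap x_i=\emptyset \quad \textrm{for } 1 \le i \le m+1. \]
We put $x \to y$ when $y_i \subseteq x_{i+1}$ for all $0 \le i \le m$. Since $(m+2)\ln 2 \le m+1$, we have $\ln N \le (m+2)|Q|\ln 2 \le 2(m+1)\,m^{m+1}$.

If there is a directed walk of length $\ell$ from $x$ to $y$, where $1 \le \ell \le m+1$, then following the inclusions along it gives $y_0 \subseteq x_\ell$. As $x_0$ is non-empty and disjoint from $x_\ell$, it follows that $y \ne x$. This proves (a).

For (b), set $x_{i+1}=y^1_i \cup \cdots \cup y^m_i$ for $0 \le i \le m$. Then $|x_{i+1}| \le m^{i+1}$, and these sets together contain at most $|Q|-1$ elements. Let $x_0$ consist of an element outside all of them.
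\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
Fix a hypergraph $H=(V,E)$, a preference system, and positive weights $w(v)$, $v \in V$. For a set of vertices $X$ write $w(X)=\sum_{v \in X} w(v)$, and for a set of edges $S$ write
\[ \mathrm{cost}(S)=\sum_{e \in S} w(e)=\sum_{v \in V} w(v)\deg_S(v). \]
Let $U \subseteq V$ and $0<\delta \le 1$. We say that a family $F \subseteq E$ is $(U,\delta)$-\emph{heavy} if
\[ w(e \cap U) \ge \delta\, w(e) \quad \textrm{for every } e \in F. \]
The theorem will follow from the next statement, which is suited to iteration.
\begin{proposition} \label{pro:heavy}
If $F$ is $(U,\delta)$-heavy, then there is a set $S \subseteq F$ that dominates every edge of $F$ and has $\mathrm{cost}(S) \le c_0\, w(U)/\delta$.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main} from Proposition~\ref{pro:heavy}}
Consider the zero-sum game in which one player picks a stable set $S$, the other picks a vertex $v$, and the first pays $\deg_S(v)$ to the second. Let $w$ be a mixed strategy of the second player with all its entries positive. The family $E$ is $(V,1)$-heavy and $w(V)=1$. Hence Proposition~\ref{pro:heavy} provides a stable set $S$ with $\sum_v w(v)\deg_S(v) \le c_0$. There are finitely many stable sets, so by continuity such an $S$ exists also when $w$ has zero entries. By the minimax theorem, the first player has a mixed strategy that pays at most $c_0$ in expectation against every vertex. This is the required distribution. \qed

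\subsection{Proof of Proposition~\ref{pro:heavy}}
For $F \subseteq E$, let $\mu(F)$ be the least cost of a subset of $F$ that dominates every edge of $F$. Let $K \ge 0$ be the least constant such that
\begin{equation} \label{eq:K}
\mu(F) \le K\,\frac{w(U)}{\delta} \quad \textrm{whenever } F \textrm{ is } (U,\delta)\textrm{-heavy}.
\end{equation}
Such a constant exists, because $\mu(F) \le \mathrm{cost}(E)$, and $U \ne \emptyset$ whenever $F \ne \emptyset$. We have to show that $K \le c_0$.

Fix $t>0$, put $\theta=1-e^{-t/2}$, and let $F$ be a non-empty $(U,\delta)$-heavy family. A stable fractional matching in $F$ itself may dominate an edge at a single vertex, and this is why rounding it requires a full cover. To force each edge to be dominated at many vertices, we pass to an auxiliary hypergraph $H^*$. Its edges are the pairs $(e,X)$ with
\begin{equation} \label{eq:aux}
e \in F, \qquad X \subseteq e \cap U, \qquad w(X) \ge \theta\delta\, w(e),
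\end{equation}
and the vertex set of the edge $(e,X)$ is $X$. Note that $X \ne \emptyset$. A vertex $v$ ranks the pairs $(e,X)$ with $v \in X$ according to its ranking of the edges $e$, with ties broken arbitrarily. By Theorem~\ref{thm:AF}, $H^*$ has a stable fractional matching $f$.

For $e \in F$, let $B(e)$ be the set of vertices $v \in e \cap U$ such that $f$ saturates $v$ and
\[ e' \succeq_v e \quad \textrm{whenever } f(e',X')>0 \textrm{ and } v \in X'. \]
\begin{claim} \label{cl:B}
$w(B(e)) \ge (1-\theta)\delta\, w(e)$ for every $e \in F$.
\end{claim}
\begin{proof}
Let $X=(e \cap U)\setminus B(e)$. If the claim fails, then $w(X) \ge \theta\delta\, w(e)$, because $F$ is $(U,\delta)$-heavy. Thus $(e,X)$ is an edge of $H^*$, and $f$ dominates it at some $v \in X$. But such a vertex $v$ belongs to $B(e)$, contrary to the choice of $X$.
\end{proof}

Now select each edge $(e,X)$ of $H^*$ independently, with probability $1-\exp(-tf(e,X))$. Let $S_1$ be the set of first coordinates of the selected pairs. Let $U'$ be the set of vertices that are saturated by $f$ but lie in the second coordinate of no selected pair. Let $F'$ be the family of edges in $F$ that $S_1$ does not dominate.
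\begin{claim} \label{cl:exp}
$\mathbb{E}[\mathrm{cost}(S_1)] \le \frac{t}{\theta}\cdot\frac{w(U)}{\delta}$ and $\mathbb{E}[w(U')] \le e^{-t}w(U)$.
\end{claim}
\begin{proof}
By (\ref{eq:aux}) and the fact that $f$ is a fractional matching,
\[ \mathbb{E}[\mathrm{cost}(S_1)] \le t\sum_{(e,X)} f(e,X)\,w(e) \le \frac{t}{\theta\delta}\sum_{(e,X)} f(e,X)\,w(X) \le \frac{t}{\theta\delta}\,w(U). \]
A saturated vertex $v$ lies in $U$, and it belongs to $U'$ with probability $\prod_{(e,X):\, v \in X}\exp(-tf(e,X))=e^{-t}$.
\end{proof}
\begin{claim} \label{cl:rest}
For every outcome of the selection, $F'$ is $(U',(1-\theta)\delta)$-heavy.
\end{claim}
\begin{proof}
Let $e \in F'$ and $v \in B(e)$. If a selected pair $(e',X')$ had $v \in X'$, then $f(e',X')>0$ would give $e' \succeq_v e$, and $S_1$ would dominate $e$. Hence $B(e) \subseteq U'$, and we apply Claim~\ref{cl:B}.
\end{proof}

The set $S_1$, together with a cheapest subset of $F'$ that dominates $F'$, dominates $F$. By Claim~\ref{cl:rest} and (\ref{eq:K}), every outcome satisfies
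\[ \mu(F) \le \mathrm{cost}(S_1)+K\,\frac{w(U')}{(1-\theta)\delta}. \]
Taking expectations and using Claim~\ref{cl:exp} and $e^{-t}=(1-\theta)^2$, we obtain
\[ \mu(F) \le \Bigl(\frac{t}{\theta}+(1-\theta)K\Bigr)\frac{w(U)}{\delta}. \]
This holds for all $F$, $U$ and $\delta$ as in (\ref{eq:K}). The minimality of $K$ gives $K \le \frac{t}{\theta}+(1-\theta)K$, that is, $K \le t/\theta^2$. Minimizing over $t$ yields $K \le c_0$. \qed

\section{Proof of Theorem~\ref{thm:deg}}
We prove each of the two bounds in a form that also gives the corresponding half of Corollary~\ref{cor:cap}. We then examine how far the method of the lower bound can go.

\subsection{The upper bound}
Here covering is good enough, and we only need to keep the degrees of the cover low. The argument is a standard combination of the tools in Subsection~2.2.
\begin{lemma} \label{lem:cover}
Let $H$ have rank at most $k$, where $k \ge 2$, and let $f$ be a fractional matching in $H$. There is a set $S$ of edges of positive weight that covers all the vertices saturated by $f$ and has maximum degree at most $20\ln k+30$.
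\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:BF} to $y=2kf$, and take $z(e)$ copies of each edge $e$. Edges of weight $0$ receive no copies. Every vertex lies in at most $3k$ copies, and every saturated vertex lies in at least $k$. Put $\lambda=2\ln k+3$. If $\lambda \ge k$, then the set of edges with $z(e)>0$ is as required.

Otherwise, select each copy independently with probability $\lambda/k$. Call a vertex \emph{bad} if it is saturated and lies in no selected copy, or if it lies in more than $10\lambda$ selected copies. The first possibility has probability at most $e^{-\lambda}$. The expected number of selected copies at a vertex is at most $3\lambda$, so by the Chernoff bound the second has probability at most $(3e/10)^{10\lambda} \le e^{-\lambda}$. The event that $v$ is bad is determined by the copies containing $v$, and is therefore mutually independent of all but at most $3k(k-1)$ of the other such events. Since
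\[ e \cdot 2e^{-\lambda} \cdot 3k^2=6e^{-2}<1, \]
Theorem~\ref{thm:LLL} gives a selection with no bad vertex. Let $S$ consist of the edges that have a selected copy.
\end{proof}
Apply the lemma to a stable fractional matching $f$, and let $q(v)=\max\{1,\deg_S(v)\}$. Any edge $e$ is dominated by $f$ at some $v \in e$. This vertex is saturated, so it is covered by $S$ and $\deg_S(v)=q(v)$. All the edges of $S$ at $v$ have positive weight, so $v$ weakly prefers each of them to $e$. Thus $S$ is both a stable set and a stable $q$-matching. This proves the upper bounds in Theorem~\ref{thm:deg} and Corollary~\ref{cor:cap}.

\subsection{The lower bound}
We want a hypergraph in which any $m+1$ edges meet, while no $m$ edges form a stable set. These requirements conflict, since at a vertex shared by two edges one of them dominates the other. The digraph of Lemma~\ref{lem:dig} allows us to satisfy both.
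\begin{proposition} \label{pro:low}
Let $m \ge 2$ and $k>2(m+1)^{3m+6}$. There is a simple $k$-uniform hypergraph with a preference system such that:
\begin{itemize}
\item[(a)] Any $m+1$ edges have a common vertex.
\item[(b)] No set of at most $m$ edges is stable.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\Gamma$ and $N$ be as in Lemma~\ref{lem:dig}. We refer to the vertices of $\Gamma$ as \emph{labels}. A \emph{star} is a tuple $s=(x;y^1,\ldots,y^m)$ of labels with $x \to y^j$ for all $j$; we call $x$ its \emph{center} and the $y^j$ its \emph{leaves}. There are at most $N^{m+1}$ stars. A linear order on the labels \emph{accepts} a star if it places the center above all the leaves.
\begin{claim} \label{cl:acc}
Given $m+1$ stars, a uniformly random linear order on the labels accepts all of them with probability at least $p=(m+1)^{-2(m+1)}$.
\end{claim}
\begin{proof}
Let $L$ be the set of labels appearing in these stars, and let $C \subseteq L$ be the set of their centers. Then $|L| \le (m+1)^2$ and $|C| \le m+1$. By Lemma~\ref{lem:dig}(a), the subgraph of $\Gamma$ induced on $C$ is acyclic. Fix an order on $C$ in which $x$ is above $y$ whenever $x \to y$. With probability at least $|L|^{-|C|} \ge p$, the random order agrees with this order on $C$ and places all of $C$ above $L \setminus C$. In that case every one of the stars is accepted.
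\end{proof}
Choose $r=\lceil (m+1)^2p^{-1}\ln N \rceil$ linear orders $\pi_1,\ldots,\pi_r$ independently at random. The probability that some $m+1$ stars are jointly accepted by none of them is at most
\[ N^{(m+1)^2}(1-p)^r<N^{(m+1)^2}e^{-pr} \le 1. \]
Hence we can fix the orders so that any $m+1$ stars, not necessarily distinct, are all accepted by some $\pi_i$. The bound on $N$ gives
\[ r \le 2(m+1)^{2m+5}\,m^{m+1}+1 \le 2(m+1)^{3m+6}<k. \]

For each star $s$ we form an edge $e_s$. It consists of the indices $i \in \{1,\ldots,r\}$ for which $\pi_i$ accepts $s$, together with enough new vertices, belonging to $e_s$ alone, to make its size $k$. Since $r<k$, each edge receives a new vertex, and the hypergraph is simple. We discard indices that lie in no edge. The vertex $i$ ranks its edges by the positions of their centers in $\pi_i$, with higher centers preferred and ties broken arbitrarily. Property (a) holds by the choice of the orders.

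To prove (b), let $S$ be a non-empty set of at most $m$ edges. List the centers of the corresponding stars as $y^1,\ldots,y^m$, with repetitions if necessary. By Lemma~\ref{lem:dig}(b) there is a star $s=(x;y^1,\ldots,y^m)$. As $\Gamma$ has no loops, $x$ differs from all the $y^j$, so $e_s \notin S$. Thus no edge of $S$ contains a new vertex of $e_s$. At any other vertex $i$ of $e_s$, the order $\pi_i$ places $x$ above every $y^j$, so $i$ strictly prefers $e_s$ to each edge of $S$ that contains it. Therefore $S$ does not dominate $e_s$. The empty set is clearly not stable either.
\end{proof}
In this hypergraph every stable set has at least $m+1$ edges, and hence a vertex of degree at least $m+1$. The largest $m$ allowed by the proposition is $(\frac13-o(1))\frac{\ln k}{\ln\ln k}$. This completes the proof of Theorem~\ref{thm:deg}. A stable $q$-matching with $q \ge 1$ is a stable set with degrees bounded by $q$, so Corollary~\ref{cor:cap} follows as well. \qed

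\subsection{Intersecting hypergraphs}
Theorem~\ref{thm:main} shows that Proposition~\ref{pro:low} is best possible, apart from the constant in the exponent.
\begin{proposition} \label{pro:int}
Let $H$ have rank at most $k$, and suppose that any $m+1$ of its edges, not necessarily distinct, have a common vertex. Then $\gamma(H) \le c_0k^{1/m}$ for every preference system.
\end{proposition}
\begin{proof}
Let $f$ be a fractional matching of total weight $\nu^*=\nu^*(H)$, and let $\ell(v)=\sum_{e \ni v} f(e)$. Then $\ell(v) \le 1$ for all $v$ and $\sum_v \ell(v) \le k\nu^*$. Draw $m+1$ edges independently from the distribution $f/\nu^*$. The expected size of their intersection is at least $1$, so
\[ 1 \le \sum_{v \in V}\Bigl(\frac{\ell(v)}{\nu^*}\Bigr)^{m+1} \le \frac{k}{(\nu^*)^m}. \]
Thus $\nu^* \le k^{1/m}$, and Corollary~\ref{cor:size} applies.
\end{proof}
Consequently, a hypergraph with properties (a) and (b) of Proposition~\ref{pro:low} must have rank at least $((m+1)/c_0)^m$. If $d(k)$ grows faster than $\ln k/\ln\ln k$, then examples of a different kind are needed to show it.

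\section{Elections and clique-acyclic digraphs}
An \emph{election} consists of $n$ voters, each with a linear order on a common finite set of candidates. A non-empty set $W$ of candidates is $k$-\emph{undominated} if no candidate is preferred to all the members of $W$ by $k$ or more voters. For $1 \le k \le n$, let $\kappa(n,k)$ be the least number such that every election with $n$ voters has a $k$-undominated set of at most that size. Let $\sigma(n,k)$ be the maximum of $\gamma(H)$ over all $k$-uniform hypergraphs on $n$ vertices and all preference systems.
\begin{theorem} \label{thm:eq}
$\sigma(n,k)=\kappa(n,k)$ for all $1 \le k \le n$.
\end{theorem}
\begin{proof}
Given a $k$-uniform hypergraph with a preference system, take its vertices as voters and its edges as candidates. The voter $v$ ranks the edges containing $v$ first, according to $\succeq_v$, and then the other edges arbitrarily. If a non-empty set $W$ does not dominate an edge $e$, then all $k$ vertices of $e$ prefer $e$ to every member of $W$. Hence a $k$-undominated set is stable, and $\sigma(n,k) \le \kappa(n,k)$.

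Conversely, given an election, take the voters as vertices. For each candidate $a$ and each set $T$ of $k$ voters, form an edge $(a,T)$ with vertex set $T$. Each voter ranks edges according to their candidates, with ties broken arbitrarily. Let $S$ be a stable set, and let $W$ be the set of candidates that appear in its edges. If a set $T$ of $k$ voters preferred some $a$ to all the members of $W$, then $S$ would not dominate $(a,T)$. Hence $W$ is $k$-undominated, and $\kappa(n,k) \le \sigma(n,k)$.
\end{proof}
For $k=\lfloor n/2\rfloor+1$, the $k$-undominated sets are the \emph{Condorcet winning sets} of Elkind, Lang and Saffidine~\cite{ELS}. Song, Nguyen and Lin~\cite{SNL} proved that every election has such a set of size at most $5$. A recent construction~\cite{Ep} (see also~\cite{Four}) gives an election in which, for any three candidates, a strict majority of the voters prefers one other candidate to all three. By Theorem~\ref{thm:eq}, the largest value of $\gamma(H)$ for a $k$-uniform hypergraph on fewer than $2k$ vertices is therefore $4$ or $5$. Deciding between them is the open problem of the maximum Condorcet dimension.

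The bound $\frac{2n}{k+1}$ of Example~\ref{ex:cyc} is the correct one for simple hypergraphs with $k=2$ and $k=3$~\cite{BH}. The construction just mentioned shows that this pattern does not persist.
\begin{corollary} \label{cor:no}
For infinitely many $k$ there is a simple $k$-uniform hypergraph $H$ on $n$ vertices, with a preference system, such that $\gamma(H)>\frac{2n}{k+1}$.
\end{corollary}
\begin{proof}
Take the election of~\cite{Ep}, with $n_0$ voters and candidate set $A$, and let $k_0=\lfloor n_0/2\rfloor+1$. Replace each voter by $M$ copies. The vertices are these copies and the elements of $A$. The edges are the sets $T \cup \{a\}$, where $a \in A$ and $T$ is a set of $Mk_0$ copies of voters. Copies of voters rank edges as in the proof of Theorem~\ref{thm:eq}, and the elements of $A$ rank them arbitrarily. This hypergraph is simple, with $k=Mk_0+1$ and $n=Mn_0+|A|$.

Given at most three edges, there is a candidate $a$, appearing in none of them, whom $k_0$ voters prefer to all their candidates. If $T$ is the set of copies of these voters, then $T \cup \{a\}$ is not dominated. Thus $\gamma(H) \ge 4$. On the other hand, $\frac{2n}{k+1}$ tends to $\frac{2n_0}{k_0}<4$ as $M \to \infty$.
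\end{proof}

We end with a form of Theorem~\ref{thm:main} for digraphs. A digraph is \emph{clique-acyclic} if no clique of its underlying graph contains a directed cycle consisting of arcs whose reverses are absent. A set of vertices $S$ is \emph{dominating} if every vertex outside $S$ has an in-neighbor in $S$. Boros and Gurvich~\cite{BG} proved that a clique-acyclic digraph whose underlying graph is perfect has a dominating set that meets each clique at most once. Aharoni and Holzman~\cite{AH} proved a fractional version for arbitrary underlying graphs. Theorem~\ref{thm:main} rounds it, in expectation, at the price of a constant.
\begin{corollary} \label{cor:ker}
Every clique-acyclic digraph has a probability distribution on its dominating sets $S$ such that $\mathbb{E}|S \cap Q| \le c_0$ for every clique $Q$.
\end{corollary}
\begin{proof}
Form a hypergraph whose vertices are the non-empty cliques. For each vertex $u$ of the digraph, let the edge $e_u$ consist of the cliques that contain $u$. Since the digraph is clique-acyclic, each clique $Q$ has a linear order in which there is an arc from every vertex to each lower one. Use this order as the preference of $Q$. A stable set of edges then corresponds to a dominating set $S$, and the degree of $Q$ in it is $|S \cap Q|$. Now apply Theorem~\ref{thm:main}.
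\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} R. Aharoni and T. Fleiner, On a lemma of Scarf, \emph{J. Combin. Theory Ser. B} 87 (2003), 72--80.
\bibitem{AH} R. Aharoni and R. Holzman, Fractional kernels in digraphs, \emph{J. Combin. Theory Ser. B} 73 (1998), 1--6.
\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.
\bibitem{AHL} Y. Anbalagan, H. Huang, S. Lovett, S. Norin, A. Vetta and H. Wu, Large supports are required for well-supported Nash equilibria, \emph{Proc. APPROX/RANDOM} 2015.
\bibitem{BF} J. Beck and T. Fiala, ``Integer-making'' theorems, \emph{Discrete Appl. Math.} 3 (1981), 1--8.
\bibitem{BH} E. Berger and R. Holzman, A sharp bound on the integrality gap in the $3$-set cover problem, arXiv:2606.16921.
\bibitem{BG} E. Boros and V. Gurvich, Perfect graphs are kernel solvable, \emph{Discrete Math.} 159 (1996), 35--55.
\bibitem{CLRVW} M. Charikar, A. Lassota, P. Ramakrishnan, A. Vetta and K. Wang, Six candidates suffice to win a voter majority, \emph{Proc. STOC} 2025; arXiv:2411.03390.
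\bibitem{CN} P. Colinot and A. Newman, Elections, fractional dichromatic number and domination in tournaments and digraphs, arXiv:2609.35186.
\bibitem{Cs} G. Cs\'aji, Near-feasible solutions to complex stable matching problems, arXiv:2502.02503.
\bibitem{ELS} E. Elkind, J. Lang and A. Saffidine, Condorcet winning sets, \emph{Soc. Choice Welf.} 44 (2015), 493--517.
\bibitem{Ep} Epoch AI, Condorcet winning sets, FrontierMath open problems, record of a Lean-formalized solution of 20 November 2026, \texttt{epoch.ai/frontiermath/open-problems/condorcet-winning-sets}.
\bibitem{EL} P. Erd\H{o}s and L. Lov\'asz, Problems and results on $3$-chromatic hypergraphs and some related questions, in \emph{Infinite and Finite Sets}, North-Holland, 1975, 609--627.
\bibitem{Four} Four candidates suffice in small electorates: Condorcet winning sets with few rankings or few voters, arXiv:2612.44599.
\bibitem{GS} D. Gale and L. S. Shapley, College admissions and the stability of marriage, \emph{Amer. Math. Monthly} 69 (1962), 9--15.
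\bibitem{JMW} Z. Jiang, K. Munagala and K. Wang, Approximately stable committee selection, \emph{Proc. STOC} 2020; arXiv:1910.14008.
\bibitem{Lo} L. Lov\'asz, On the ratio of optimal integral and fractional covers, \emph{Discrete Math.} 13 (1975), 383--390.
\bibitem{dK} C. G. T. de A. Moreira and Y. Kohayakawa, Bounds for optimal coverings, \emph{Discrete Appl. Math.} 141 (2004), 263--276.
\bibitem{NS} T. Nguyen and H. Song, Approximate core of participatory budgeting via Lindahl equilibrium, preprint; the bound is quoted here from~\cite{SNL}.
\bibitem{NV} T. Nguyen and R. Vohra, Near-feasible stable matchings with couples, \emph{Amer. Econ. Rev.} 108 (2018), 3154--3169.
\bibitem{SNL} H. Song, T. Nguyen and Y.-S. Lin, A few good choices, arXiv:2506.22133.
\end{thebibliography}

\end{document}
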